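\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\def\calP{\mathcal{P}}
\def\calT{\mathcal{T}}
\def\calL{\mathcal{L}}
\def\calR{\mathcal{R}}
\def\calA{\mathcal{A}}
\def\Ot{\widetilde{O}}

\title{Product Decompositions and the Geodesic Diameter of Convex Polyhedral Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\calP$ be the surface of a convex polyhedron with $n$ vertices in general position. The geodesic diameter of $\calP$ is the maximum length of a shortest path on $\calP$. The best previous algorithm for computing it takes $O(n^7\log n)$ time. In this paper, we compute the diameter exactly, together with a diametral pair, in $O(n^{5+\epsilon})$ expected time, for any constant $\epsilon>0$. The algorithm rests on two structural results. First, $\calP$ can be subdivided into a near-linear number of flat triangles so that every shortest path crosses only $O(n^{1/2+\epsilon})$ of them. Second, $\calP\times\calP$ can be decomposed into $O(n^{2+\epsilon})$ products of two triangles, on each of which the geodesic distance is the lower envelope of a near-linear number of constant-complexity functions.
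\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\calP$ be the surface of a convex polyhedron with $n$ vertices in $\mathbb{R}^3$. The {\em geodesic distance} $d(s,t)$ of two points $s,t\in\calP$ is the length of a shortest path between them on $\calP$. The maximum of $d$ is the {\em geodesic diameter} of $\calP$, and a pair attaining it is a {\em diametral pair}. Both points of such a pair may lie in the interiors of facets, so one has to search the four-dimensional space $\calP\times\calP$.

O'Rourke and Schevon~\cite{OS} gave the first algorithm for the problem, which takes $O(n^{14}\log n)$ time. Using the star unfolding, Agarwal, Aronov, O'Rourke, and Schevon~\cite{AAOS} reduced the time to $O(n^8\log n)$, and Cook and Wenk~\cite{CW} obtained $O(n^7\log n)$ in 2009. Gao, Kisfaludi-Bak, and Lid\'on~\cite{GKL} recently gave a polynomial-time algorithm for general polygonal surfaces, which takes $O(n^{111})$ time on polyhedral surfaces in $\mathbb{R}^3$. They still list the bound of \cite{CW} as the best one for the convex case. There has been progress on related problems. Wang~\cite{W25} showed that two-point distance queries on $\calP$ can be answered in $O(\log n)$ time after $O(n^{6+\epsilon})$ preprocessing, and that all shortest path edge sequences can be listed in $O(n^{5+\epsilon})$ time. For the diameter of a planar polygonal domain, see \cite{BKO,W26}.

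We obtain the following results (see Table~\ref{tab:results}), under the general position assumption of Section~\ref{sec:pre}. Here $\epsilon$ is a positive constant that can be made as small as we like, and $\Ot$ hides polylogarithmic factors, whose exponents may depend on $\epsilon$.

\begin{itemize}
\item We subdivide $\calP$ into $\Ot(n)$ flat triangles so that every shortest path crosses $O(n^{1/2+\epsilon})$ of them (Theorem~\ref{thm:sub}). In contrast, a shortest path may cross $\Omega(n)$ facets.
\item We decompose $\calP\times\calP$ into $O(n^{2+\epsilon})$ products of two triangles, on each of which $d$ is the lower envelope of $\Ot(n)$ functions of constant complexity (Theorem~\ref{thm:psi}). For comparison, the star unfolding method of \cite{AAOS} uses $O(n^4)$ regions with $n$ functions each.
\item We compute the geodesic diameter and a diametral pair in $O(n^{5+\epsilon})$ expected time (Theorem~\ref{thm:diam}).
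\end{itemize}

\begin{table}[h]
\caption{Exact algorithms for the geodesic diameter of a convex polyhedral surface.}
\label{tab:results}
\centering
\medskip
\begin{tabular}{l|l}
\toprule
O'Rourke and Schevon~\cite{OS} & $O(n^{14}\log n)$\\
Agarwal, Aronov, O'Rourke, and Schevon~\cite{AAOS} & $O(n^8\log n)$\\
Cook and Wenk~\cite{CW} & $O(n^7\log n)$\\
Ours & $O(n^{5+\epsilon})$ expected\\
\bottomrule
\end{tabular}
\end{table}

\subsection{An overview of our approach}

We ignore factors of $n^\epsilon$ in this overview. We first replace the facets by a subdivision $\calT$ that every shortest path crosses only $\sqrt n$ times. The construction uses test sets and reweighting, as developed for range searching by Chazelle and Welzl~\cite{ChW}, Matou\v{s}ek~\cite{Mat}, and Chan~\cite{Chan12}. It also uses separators made of shortest paths, in the spirit of \cite{ABR,LT}.

A shortest path is then described by the sequence of sides of $\calT$ that it crosses, which we call its word. Each word contributes one function to the lower envelope $d$. Our main counting tool states that only $O(n)$ maximal words can branch at any one place. It is a two-ended form of the ``one angle one split'' argument of Chen and Han~\cite{CH}, and it is related to Mount's count of edge sequences~\cite{Mount}. It implies that all branchings are represented by $n^2$ shortest paths.

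We next cut $\calT$ along $\sqrt n$ of these paths, chosen at random. This gives $n$ cells $\sigma$ for the point $s$, and the words leaving each $\sigma$ are represented by $n^{3/2}$ paths. For each $\sigma$ separately, we cut $\calT$ along $\sqrt n$ of those paths. This gives $n$ cells $\tau$ for the point $t$, with only $n$ words from $\sigma$ to each $\tau$. Partitioning the domain of the second endpoint separately for each cell of the first, so that every product has $O(n)$ functions, is a technique of Wang~\cite{W26}. He applied it to two points on the boundary of a polygonal domain, where both domains are one-dimensional. Cuttings for a single endpoint on $\calP$ were used in \cite{W25}.

Finally, for each of the $n^2$ products $\sigma\times\tau$, we decide in $n^3$ time whether $d$ exceeds a given value. Processing the products in random order turns this into an algorithm for the diameter.

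\paragraph{Outline.} Section~\ref{sec:pre} collects the known results that we use. Section~\ref{sec:sub} constructs $\calT$, and Section~\ref{sec:words} studies words. The decomposition of $\calP\times\calP$ is defined in Section~\ref{sec:psi} and computed in Section~\ref{sec:compute}. Section~\ref{sec:diam} gives the diameter algorithm.

\section{Preliminaries}
\label{sec:pre}

The terms {\em vertex}, {\em edge}, and {\em facet} always refer to $\calP$, and we assume that the facets are triangles. We write $|pq|$ for the Euclidean distance of two points in the plane. Fix a vertex $o$ and let $R=\max_t d(o,t)$. The diameter lies between $R$ and $2R$.

\paragraph{Shortest paths.}
A {\em geodesic} is a curve that has no vertex in its interior and is straight when unfolded. We use the following standard facts~\cite{AAOS,SS}. A shortest path is a geodesic, and it meets each facet in a connected set. A segment in a facet is the only shortest path between its ends, and so is a proper subpath of a shortest path. Consequently, two shortest paths cross transversally at most once, and two unique shortest paths meet in a connected set. By compactness, a unique shortest path between two non-vertices remains one when its ends are moved slightly.

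We also need Toponogov's hinge comparison for surfaces of nonnegative curvature; see \cite{BBI}.

\begin{lemma}\label{lem:hinge}
Let two geodesics start at the same non-vertex point, and suppose that at least one of them is a shortest path. The distance between their far ends is at most the distance between the far ends of two planar segments that have the same lengths and form the same angle.
\end{lemma}

Only one of the two geodesics needs to be shortest. Indeed, if $y$ is the far end of the shortest one and $\gamma$ is the other, then $d(y,\gamma(\ell))^2-\ell^2$ is concave in the arc length $\ell$, and the first variation formula bounds its initial slope.

\paragraph{Known algorithms and bounds.}
\begin{enumerate}
\item[(A)] The shortest paths from one source can be computed in $O(n^2)$ time~\cite{CH}.
\item[(B)] The {\em edge sequence} of a path lists the edges that it crosses. There are $O(n^4)$ edge sequences of shortest paths~\cite{Mount}, and they can all be listed in $O(n^{5+\epsilon})$ time~\cite{W25}.
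\item[(C)] Consider two families with a total of $m$ partially defined semi-algebraic functions of constant complexity. Their {\em sandwich} is the region above the upper envelope of the first family and below the lower envelope of the second. It can be computed in $\Ot(m)$ time for univariate functions~\cite{SA} and in $O(m^{2+\epsilon})$ time for bivariate functions~\cite{ASS}. For trivariate functions it has complexity $O(m^{3+\epsilon})$~\cite{KS}.
\item[(D)] Given polynomially many subsets of a weighted set, a weighted random sample of size $\Theta(r\log n)$ meets, with high probability, every subset having more than a $1/r$ fraction of the weight. This follows from the union bound.
\end{enumerate}
As in \cite{BKO}, we work in a real RAM that solves semi-algebraic problems of constant size in constant time. We sometimes use infinitesimals, but each primitive operation involves only $O(1)$ of them.

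\paragraph{General position assumption.}
We make two assumptions, both used only in Section~\ref{sec:sub}.
(1)~The assumption of \cite{W25}, under which (B) is proved: two points lying in the relative interiors of faces of the polyhedron of dimensions $i$ and $j$ are joined by at most $1+i+j$ shortest paths.
(2)~No three vertices are collinear in the unfolding of the edge sequence of a shortest path.

\section{The subdivision $\boldsymbol{\calT}$}
\label{sec:sub}

A {\em disk} is an open topological disk in $\calP$ bounded by finitely many geodesics, called its {\em sides}, which meet at its {\em corners}. We regard the boundary abstractly, so it may touch itself in $\calP$. The {\em pieces} of a curve in a disk are the connected components of their intersection.

We will partition $\calP$ into disks that contain no vertex and unfold to planar triangles. These triangles may cross edges, and a corner of one may lie on a side of another. We first find a finite family of curves that controls the crossings of all shortest paths.

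\subsection{Test curves}

Let $(c_1,\ldots,c_k)$, $k\geq 2$, be the edge sequence of a shortest path. Unfold the facets between $c_1$ and $c_k$, and call the result the {\em sleeve}. Each $c_i$ has a left and a right endpoint. The affine functions that are nonnegative at all left endpoints and nonpositive at all right endpoints form a pointed polyhedral cone in $\mathbb{R}^3$. Their zero sets are the lines that stab $c_1,\ldots,c_k$ in order. We call the line of an extreme ray of the cone an {\em extreme line}.

Appending an edge to the sequence adds one constraint, and thus creates at most two new extreme lines. By general position, an extreme line contains only two vertices, so it stays in the cone for exactly one of the two possible next edges. We follow each extreme line from the sequence that creates it, for as long as the sequence remains that of a shortest path. We then take its portion in the sleeve and cut it at its two vertices.

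The resulting geodesics and the edges of $\calP$ are the {\em test curves}. There are $O(n^4)$ of them. Each has length $O(R)$ and crosses $O(n)$ facets. By (B), they can be computed in $O(n^{5+\epsilon})$ time.

\begin{lemma}\label{lem:cross}
Two curves, each a test curve or a shortest path, meet in $O(1)$ connected components.
\end{lemma}
\begin{proof}
An overlap of two geodesics continues until one of them ends, so it suffices to count transversal crossings. These survive small perturbations. We may thus assume that each curve is straight in the unfolding of the edge sequence of a shortest path and avoids the vertices. Let $\pi$ and $\pi'$ be shortest paths with these two sequences.

Group the facets visited by both sequences into maximal runs, joining two facets if the edge between them is in both sequences. In each run the curves cross at most once. At most four runs contain a first or last facet. At each end of any other run, the two sequences use different edges, so whether the curves cross in that run depends only on the sequences. If they do, then so do $\pi$ and $\pi'$, and this happens at most once.
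\end{proof}

\begin{lemma}\label{lem:enclose}
For every shortest path $\pi$ there are $O(1)$ test curves such that every disk that contains a vertex and meets $\pi$ also meets one of them.
\end{lemma}
\begin{proof}
If $\pi$ lies on an edge, take that edge. Otherwise, trim $\pi$ slightly so that its ends are interior to facets. Take the edges of these two end facets, which suffice if $\pi$ crosses at most one edge.

If $\pi$ crosses more edges, its line is the zero set of a nonnegative combination of three extreme functions $h_1,h_2,h_3$ of the cone. Take also the test curves on their lines. Let $Z$ consist of the two end facets and the points of the sleeve at which the $h_i$ are neither all positive nor all negative. Then $Z$ contains $\pi$. Along each edge that bounds the sleeve on the left or right, the $h_i$ have the same weak sign. Hence both the boundary of $Z$ and the vertices in $Z$ lie on the chosen curves. A connected set that meets $Z$ and contains a vertex therefore meets one of these curves.
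\end{proof}

\subsection{Splitting a region}

In the rest of this section, every side is a shortest path or a part of a test curve, and no disk contains $o$. A {\em region} is a disk with at most $C$ sides, for a sufficiently large constant $C$. By Lemma~\ref{lem:cross}, a test curve or a shortest path has $O(1)$ pieces in any region.

\begin{lemma}\label{lem:sep}
A disk with $t$ sides that contains $\nu$ vertices can be cut along $\Ot(t+h)$ shortest paths into regions with at most $\nu/h$ vertices each. Each cut takes $\Ot(tn^2)$ time.
\end{lemma}
\begin{proof}
We show how to cut a disk $F$ in two along at most three shortest paths so that each part receives at most $2/3$ of the vertices. If $F$ has more than $C$ sides, the same method can balance the corners instead. A cut creates $O(1)$ new corners. We balance the corners whenever a disk has more than $C$ sides, and otherwise the vertices whenever there are more than $\nu/h$. The recursion has logarithmic depth and makes $O(t+h)$ cuts at each depth.

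From each vertex in $F$, draw a shortest path toward $o$ up to its first point on $\partial F$. These {\em spokes} are disjoint except at $o$. Overlay the spokes, the edges, and $\partial F$, and triangulate each cell within its facet. Add a root outside $F$ and join it to all nodes on $\partial F$. The spokes and the arcs at the root form a spanning tree of this planar triangulation.

By the fundamental cycle lemma of Lipton and Tarjan~\cite{LT}, some non-tree arc closes a cycle with at most $2/3$ of the weight on either side. This arc lies in a facet, so it is a unique shortest path, and its ends are not on a common spoke. It is not on $\partial F$, since that cycle would not be balanced. The arc and the parts of at most two spokes form the desired cut.
\end{proof}

A {\em chord} of a region $K$ is a piece of a test curve with both ends on $\partial K$. Let $r$ be a parameter.

\begin{lemma}\label{lem:split}
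Let $K$ be a region with $\nu$ vertices. Let the test curves that have a chord in $K$ carry weights $\omega(\gamma)$ of total $\Omega$. There is a randomized partition of $K$ into $\Ot(r^2)$ regions with at most $\nu/r^2$ vertices each such that, with high probability, $\sum_\gamma\omega(\gamma)x(\gamma)=\Ot(r)\cdot\Omega$. Here $x(\gamma)$ is the number of pieces into which the chords of $\gamma$ are split.
\end{lemma}
\begin{proof}
Sample $\Theta(r\log n)$ chords according to their weights. By Lemma~\ref{lem:cross}, they cut $K$ into disks with $\Ot(r^2)$ sides in total. Apply Lemma~\ref{lem:sep} to these disks, using $\Ot(r^2)$ further shortest paths in total.

A shortest path is described by its edge sequence and four real parameters. The chords that its interior meets are determined by the signs of polynomially many constant-degree polynomials in these parameters. Hence only polynomially many sets of chords arise in this way. The interiors of the further paths avoid the sampled chords, so by (D) each meets chords of total weight $O(\Omega/r)$. By Lemma~\ref{lem:cross}, the weighted sum is at most $O(r\log n)\cdot\Omega+\Ot(r^2)\cdot\Omega/r$.
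\end{proof}

\subsection{Algorithm}

Let $J$ be a large constant and let $r$ be the least integer with $r^{2J}>n$. At level $0$ there is one region, obtained by removing from $\calP$ an edge incident to $o$. A region is {\em active} if it contains a vertex. We split each active region of level $j$ into regions of level $j+1$ by Lemma~\ref{lem:split}, repeating the sampling until its bound holds. No region of level $J$ is active, and there are $\Ot(r^{2J})=\Ot(n)$ regions in all.

\paragraph{The weights.}
Choose $A=\Ot(r)$ and $B=\Ot(r^2)$, with $B\geq 2A$, so that Lemma~\ref{lem:split} gives $\sum\omega(\gamma)x(\gamma)\leq A\Omega/2$ and $x(\gamma)\leq B$. We process the active regions of a level one at a time. For a test curve $\gamma$, let $X$ be the sum of $x(\gamma)$ over the regions of this level processed so far, and let $Y$ be the number of those regions in which $\gamma$ has a chord. We use the weight
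\[
\omega(\gamma)=(1+1/B)^{X}(1-A/B)^{Y}.
\]
Processing a region multiplies the weight of a curve with a chord in it by at most $1+2x(\gamma)/B-A/B$. The total weight therefore never increases, and it is initially $O(n^4)$. It follows that $X=O(AY+B\log n)$ for every test curve.

Let $\lambda_j$ be the maximum number of pieces of a test curve in the active regions of level $j$. At most two of these pieces are not chords, and each of those is split into $\Ot(r^2)$ pieces. Thus $\lambda_{j+1}\leq\Ot(r)\lambda_j+\Ot(r^2)$, which gives $\lambda_j=\Ot(r^{j+1})$.

By Lemma~\ref{lem:enclose}, any shortest path meets $O(\lambda_j)$ active regions of level $j$. Each has $\Ot(r^2)$ children, so the path meets $\Ot(r^{J+2})$ inactive regions. An inactive region is a flat polygon with $O(1)$ sides of length $O(R)$. We cut it into $O(1)$ triangles of planar diameter at most $R/100$.

\paragraph{Time analysis.}
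At each level, every one of the $O(n^4)$ test curves is traced through the new cuts in $\Ot(nr^2)$ time. This dominates the cost of Lemma~\ref{lem:sep}. Taking $J$ large, we obtain the following.

\begin{theorem}\label{thm:sub}
In $O(n^{5+\epsilon})$ expected time we can compute a subdivision $\calT$ of $\calP$ into $\Ot(n)$ flat triangles, each of planar diameter at most $R/100$. Every shortest path has $O(n^{1/2+\epsilon})$ pieces in total and $O(1)$ pieces in any one triangle.
\end{theorem}

\section{Words and forks}
\label{sec:words}

We call the triangles of $\calT$ {\em faces}. Their corners and the vertices of $\calP$ are the {\em nodes}. The nodes divide the sides of the faces into {\em portals}. Let $N=\Ot(n)$, $N\geq n$, bound the number of faces, nodes, and portals. Let $\lambda=O(n^{1/2+\epsilon})$, $\lambda\geq\sqrt N$, bound the number of pieces of a shortest path.

A path is {\em regular} if it is the unique shortest path between its ends, contains no node, and meets portals only transversally. Subpaths, slight extensions, and small perturbations of a regular path are regular. The pairs joined by regular paths are dense in $\calP\times\calP$.

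The {\em word} of a regular path is the sequence of directed portals that it crosses. Unless we say otherwise, a word means a nonempty word of some regular path. It has a first and a last face, and it enters the last face through its {\em entry side}. A {\em leaf} of a set of words is a member that is not a proper prefix of another member.

For a triangle $\Delta$ inside a face, let $\Delta^-$ be the closed triangle obtained by moving its sides inward by a sufficiently small amount. There are finitely many words. Hence, for the purpose of which words occur, it does not matter whether a path starts or ends in $\Delta^-$ or in the interior of $\Delta$. Let $W_\Delta$ be the set of words of the regular paths that start in $\Delta^-$. If $W_\Delta$ has $M$ leaves, then it has at most $M\lambda$ words, and $O(M)$ of them end in any given face.

\begin{definition}
Let $a$ be a side of a face $g$. A {\em fork} on $a$ is a pair $(\calL,\calR)$ of families of segments in $g$, each starting at a point of $a$ called its {\em foot}, with the following property. For a fixed orientation of $a$, a segment of $\calR$ meets a segment of $\calL$ whenever the foot of the former precedes the foot of the latter. A word {\em ends at} the fork if it has a regular path whose last piece is in $\calL$ and one whose last piece is in $\calR$.
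\end{definition}

\begin{lemma}\label{lem:fork}
All words that end at a given fork are suffixes of $O(N)$ of them. Consequently, there are $O(N\lambda)$ such words, and $O(N)$ of them start in any given face.
\end{lemma}
\begin{proof}
The set $Z$ of these words is closed under taking nonempty suffixes. We view it as a forest with $O(N)$ roots, in which the children of $z$ are the words $cz\in Z$ for a portal $c$.

Let $z\in Z$ have first face $f$, and let $a'$ be the side of $f$ that contains the first portal of $z$. The portals $c$ with $cz\in Z$ lie on the other two sides of $f$. List them in order along these sides, and for each two consecutive ones pick a node $x$ that separates them. For each such $x$, give $z$ the label $(f,a',x,i,j)$, where $i$ and $j$ are the numbers of visits of $z$ to $f$ and to $g$. Since $i,j=O(1)$, there are $O(N)$ possible labels. A word with $k\geq 1$ children receives $k-1$ labels. It therefore suffices to show that no label is given to two words.

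Suppose that $z\neq z'$ have the same label. By the choice of $i$ and $j$, neither is a prefix or a suffix of the other. Consider two regular paths whose words end with $z$ and $z'$. Read backward from $g$, the words agree until they reach a face that they enter through different portals. If this face is $g$, then the order of the two feet on $a$ is determined. Otherwise, the paths leave that face through a common portal. Unless they meet in that face, their order on this portal is determined by the cyclic order of the three portals. They keep this order through the remaining common portals unless they meet.

Thus either the paths meet in this final stretch, or their feet on $a$ lie in an order that depends only on $z$ and $z'$. We can therefore assign one of $\calL,\calR$ to $z$ and the other to $z'$ so that the following holds. Any two such paths whose last pieces are in the assigned families meet at a point $y_2$, after which they cross the same portals.

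The same reasoning applies at the other end. Two segments across $f$ that start on different sides of $x$ and end on $a'$ in the opposite order must cross. So we can choose children $cz$ and $c'z'$, with $c$ and $c'$ on different sides of $x$, such that any two paths with these words meet at a point $y_1$, before which they have crossed the same portals of $z$ and $z'$.

Since $cz$ and $c'z'$ both belong to $Z$, there are two regular paths satisfying both requirements. If $y_1=y_2$, then $z=z'$. Otherwise the paths share the subpath between $y_1$ and $y_2$, as both are unique shortest paths. They then follow the same geodesic from $y_1$, in the same direction, so one of $z,z'$ is a prefix of the other. Both cases are impossible.
\end{proof}

\paragraph{Wide words.}
Let $\Delta$ be a triangle in a face $g$. For a word with last face $g$, the {\em depth} of a point of $g$ is its distance from the line of the entry side. A regular path with this word {\em bypasses} $\Delta$ if its last piece misses $\Delta^-$, and this piece either ends on $\partial g$ or ends deeper than every point of $\Delta^-$. In both cases the whole line of the piece misses $\Delta^-$. A word is {\em wide at} $\Delta$ if it has a regular path that ends in $\Delta^-$ and one that bypasses $\Delta$.

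Fix the entry side. The segments that end in $\Delta^-$ and the bypassing segments that have $\Delta^-$ on their left form a fork. Indeed, a segment of the first kind that starts to the right of one of the second kind must cross its line before reaching $\Delta^-$, and the crossing point lies on the bypassing segment. The case of the right side is symmetric. Hence every word that is wide at $\Delta$ ends at one of six forks, and Lemma~\ref{lem:fork} applies to these words.

\paragraph{Branch words.}
A word $zc$, with $z$ nonempty and $c$ a portal, is a {\em branch word} if $zc'$ is also a word for some $c'\neq c$.

\begin{lemma}\label{lem:branch}
(a) All branch words are suffixes of $O(N^2)$ branch words.
(b) For a triangle $\sigma$ in a face, the number of leaves of $W_\sigma$ is $O(N)$ plus the number of branch words in $W_\sigma$ whose reversal is not wide at $\sigma$.
\end{lemma}
\begin{proof}
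(a) Fix the portal $c$, the entry side of $z$, and whether $c'$ comes before or after $c$ along the other two sides of the face. The segments that leave through $c$ and those that leave on that side of $c$ form a fork. The words $z$ that end at it are exactly those that give a branch word $zc$ of this type. There are $O(N)$ such forks, and Lemma~\ref{lem:fork} applies to each.

(b) Regard $W_\sigma$ as a forest under the prefix relation. Map each leaf to its longest prefix $y$ that has length one or has a sibling. The descendants of $y$ form a path, so the map is injective and these paths are disjoint. There are $O(N)$ words of length one, and every other $y$ is a branch word. The words whose reversal is wide at $\sigma$ form a subset of $W_\sigma$ with $O(N)$ leaves, by Lemma~\ref{lem:fork}. If $y$ belongs to this subset, then one of those leaves lies on the path below $y$.
\end{proof}

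By (a), there are $O(N^2\lambda)$ branch words, and $O(N^2)$ of them start in any given face. By (b), each $W_f$ has $O(N^2)$ leaves, and
\begin{equation}\label{eq:total}
\sum_{f\in\calT}|W_f|=O(N^2\lambda^2).
\end{equation}

\section{The decomposition $\boldsymbol{\Psi}$}
\label{sec:psi}

In this section, we partition $\calP\times\calP$ into products of triangles that are joined by few words. We then turn each word into a function.

\subsection{Refining $\boldsymbol{\calT}$}

Let $\calA$ be either the family of all regular paths or the family of those that start in the interior of a fixed triangle. Let $Y$ be a set of words of paths of $\calA$, with at most $M$ leaves.

For each leaf $y$, take a convergent sequence of paths of $\calA$ with word $y$ whose end depths tend to the supremum. The limit is a shortest path, which we call the {\em ray} of $y$. The {\em depth chord} of $y$ is the segment across its last face that passes through the end of the ray and is parallel to the entry side.

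Given $b\leq M$, sample $k=\Theta((M/b)\log n)$ leaves and draw their rays and depth chords. In each face, form a vertical decomposition of these segments and split the trapezoids into triangles, which we call {\em cells}. The rays have $O(k\lambda)$ pieces. Two rays cross at most once, and a depth chord crosses each ray or depth chord $O(1)$ times. Hence there are $O(N+k\lambda+k^2)$ cells.

\begin{lemma}\label{lem:refine}
With high probability, the following holds for every cell $\Delta$. Among the words of $Y$ that have a path of $\calA$ ending in $\Delta^-$, all but $O(b)$ are wide at $\Delta$.
\end{lemma}
\begin{proof}
The open triangles inside the faces meet only polynomially many different sets of rays and depth chords. By (D), the interior of each cell is met by the rays or depth chords of at most $b$ leaves.

Assign to each $y\in Y$ a leaf that has $y$ as a prefix. The last face of $y$ then corresponds to one piece of the ray of that leaf, and different words correspond to different pieces. Discard $y$ if this piece meets the interior of $\Delta$, or if $y$ is a leaf whose depth chord does. Since a ray has $O(1)$ pieces in a face, we discard $O(b)$ words.

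Let $y$ be a remaining word with a path of $\calA$ ending in $\Delta^-$. Take a regular path close to its assigned ray. If $y$ is not a leaf, stop this path where it leaves the last face of $y$. It then bypasses $\Delta$. If $y$ is a leaf, its supremum depth exceeds the depth of some interior point of $\Delta$. As the depth chord misses the interior of $\Delta$, the supremum is at least the depth of every point of $\Delta$. So the path again bypasses $\Delta$.
\end{proof}

\paragraph{The partition for $\boldsymbol{s}$.}
Let $\calA$ be the family of all regular paths and let $Y$ be the set of reversed branch words. By Lemma~\ref{lem:branch}(a), we can take $M=O(N^2)$. We set $b=N^{3/2}$, so $k=\Ot(\sqrt N)$. Along with the sampled rays, we also draw $\Theta(\sqrt n\log n)$ random edges of $\calP$. The result is a subdivision $\calT_1$ with $\Ot(\sqrt N\lambda)$ cells.

By (D), each cell $\sigma\in\calT_1$ is crossed by at most $\sqrt n$ edges. By Lemmas~\ref{lem:refine} and \ref{lem:branch}(b), $W_\sigma$ has $O(N^{3/2})$ leaves.

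\paragraph{The partition for $\boldsymbol{t}$.}
For each $\sigma\in\calT_1$, we refine $\calT$ anew. Let $\calA$ be the family of regular paths that start in the interior of $\sigma$, and take $Y=W_\sigma$, $M=O(N^{3/2})$, and $b=N$. Again $k=\Ot(\sqrt N)$, and we obtain a subdivision $\calT_\sigma$ with $\Ot(\sqrt N\lambda)$ cells.

For $\tau\in\calT_\sigma$, let $W(\sigma,\tau)$ be the set of words of the regular paths from $\sigma^-$ to $\tau^-$. By Lemma~\ref{lem:refine}, all but $O(N)$ of them are wide at $\tau$. They all start in the face containing $\sigma$, so Lemma~\ref{lem:fork} shows that only $O(N)$ are wide. Thus $|W(\sigma,\tau)|=O(N)$.

We define $\Psi=\{\sigma\times\tau\mid\sigma\in\calT_1,\ \tau\in\calT_\sigma\}$. It has $\Ot(N\lambda^2)=O(n^{2+\epsilon})$ members.

\subsection{Defining functions}

Let $w\in W_\sigma$ have last portal $c$ and last face $g$. We unfold its faces into the plane and identify $\sigma$ and $g$ with their images. The planar distance $|st|$ may be smaller than $d(s,t)$ when the segment $st$ leaves the unfolded faces, so it needs a correction.

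Let $I_w=q_1q_2$ be the smallest segment of $c$ that contains the crossing points of all regular paths with word $w$ from the interior of $\sigma$. Let $H$ be the closed halfplane that is bounded by the line of $c$ and does not contain $g$.

\begin{definition}
For $s\in\sigma$ and $t\in g$, let
\[
G_w(s,t)=\begin{cases}
\min_{q\in I_w}\,(|sq|+|qt|) & \text{if } s\in H,\\
\min_{q\in\{q_1,q_2\}}(|sq|+|qt|) & \text{otherwise.}
\end{cases}
\]
\end{definition}

\begin{lemma}\label{lem:valid}
We have $G_w\geq d$ on $\sigma\times g$, with equality at every pair joined by a regular path with word $w$ from the interior of $\sigma$.
\end{lemma}
\begin{proof}
The equality is immediate. Since $d(q,t)\leq|qt|$, it suffices to prove $d(s,q)\leq|sq|$ for the points $q$ in the definition. Suppose first that $q$ is the crossing point of a regular path from some $s'\in\sigma$. Then Lemma~\ref{lem:hinge}, applied at $s'$, gives the inequality for all $s\in\sigma$. By continuity, it holds for $q_1$ and $q_2$.

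Now let $q$ lie strictly between the crossing points $q',q''$ of two regular paths $\pi',\pi''$ from $\sigma$, which we stop at $c$. By continuity, we may assume that $s$ is interior to $H$. If the segment $sq$ meets $\pi'$ at a point $y$, apply Lemma~\ref{lem:hinge} at the start of $\pi'$ and at $q'$. This gives $d(s,y)\leq|sy|$ and $d(y,q)\leq|yq|$, as required. The same holds for $\pi''$.

Suppose that $sq$ meets neither path. We may assume that $c$ is not the first portal $c_1$ of $w$, as otherwise $sq$ lies in one face. Let $\pi',\pi''$ cross $c_1$ at $p',p''$. The segments $p'q'$ and $p''q''$ lie beyond the line of $c_1$, while $s$ does not. If they met, they would form a triangle with $q'q''$, and the segment from $q$ to $s$ could leave this triangle only by meeting one of them. Hence they are disjoint, and they bound a convex quadrilateral that lies in the unfolded faces. The segment from $q$ to $s$ leaves it through $p'p''$ and ends in the first face. So $sq$ is an actual path on $\calP$.
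\end{proof}

Each $G_w$ is semi-algebraic of constant complexity and lower semicontinuous. Since the pairs joined by regular paths are dense, $d=\min_{w\in W(\sigma,\tau)}G_w$ on the closed product $\sigma\times\tau$. If $\sigma$ and $\tau$ lie in the same face, we include the planar distance in that face as one more function. This proves the following.

\begin{theorem}\label{thm:psi}
The space $\calP\times\calP$ has a decomposition $\Psi$ into $O(n^{2+\epsilon})$ products of two flat triangles. On each product, $d$ is the lower envelope of $\Ot(n)$ semi-algebraic functions of constant complexity.
\end{theorem}

\section{Computing $\boldsymbol{\Psi}$}
\label{sec:compute}

Let $\sigma$ be a face or a cell of $\calT_1$. In this section, $\sigma^-$ and $\tau^-$ are obtained by infinitesimal shrinking. We take the limit before using a ray or a segment $I_w$.

\paragraph{Sources.}
The edges of $\calP$ cut the sides of $\sigma^-$ into $k_\sigma$ segments, called {\em sources}. A source $e$ lies in a facet, so it is a shortest path. Let $W(e)$ be the set of words of the regular paths that start on $e$, including the empty word. The nonempty words of these sets make up $W_\sigma$.

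Suppose that a word occurs for two sources on the same side of $\sigma^-$, with its paths leaving that side into the same halfplane. Then its reversal ends at a fork, formed by the segments that reach this side before and after a division point between the two sources. There are $O(k_\sigma)$ such forks. By Lemma~\ref{lem:fork},
\begin{equation}\label{eq:sources}
\sum_e|W(e)|=O(|W_\sigma|+k_\sigma N\lambda).
\end{equation}
If we count only the words that end in a given face, the same bound holds with $k_\sigma N$ as its second term.

For a cell of $\calT_1$ we have $k_\sigma=O(\sqrt n)$. For the faces we have $k_f=O(n)$ and $\sum_fk_f=O(N\lambda)$, since every edge is a shortest path.

\subsection{Testing a word}

Fix a source $e$. A word $w\in W(e)$ with last face $g$ determines a {\em placement} of $g$ in the plane of the first face. Let $F_w(p,t)$ be the planar distance in this placement. Let $B_w$ be the closure of the set of points of $g$ that are joined to $e$ by a segment through the portals of $w$. For each of the two sides of $e$, these points form the intersection of $g$ with a wedge bounded by two extreme lines. So $B_w$ has constant complexity and can be computed in $\Ot(\lambda)$ time. As $e$ is a shortest path, Lemma~\ref{lem:hinge} gives
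\[
F_w(p,t)\geq d(p,t)\qquad\text{for all } p\in e \text{ and } t\in B_w.
\]

Let $L$ be a list of words of $W(e)$ with last face $g$. We say that $(p,t)$ is {\em good} for $w$ with respect to $L$ if the following hold.
\begin{enumerate}
\item The segment $pt$ crosses the portals of $w$ in their interiors.
\item $F_w(p,t)<F_{w'}(p,t)$ for every $w'\in L$ that has $t\in B_{w'}$ and a placement different from that of $w$.
\end{enumerate}
We let $t$ range over a {\em target}, which is $g$, a portal of $g$ off the entry side, or a side of some $\tau^-\subset g$.

Two different placements give equal distances on an open subset of $e\times(\text{target})$ only if they put the target in positions that are mirror images across the line of $e$. This cannot happen for the target $g$, since placements preserve orientation. For a portal it happens for only finitely many lines of $e$, and for fixed $e$ it happens for only finitely many target lines. The shrinking avoids all of these. Hence a generic pair in $e\times(\text{target})$ has no such tie and is joined by a regular path.

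\begin{observation}\label{obs:good}
Suppose that a generic pair $(p,t)$ is joined by a regular path with word $w$. Then $(p,t)$ is good for $w$ with respect to any list. Conversely, suppose that a generic pair is good for $w$ with respect to $L$. Then its shortest path either has word $w$, or reveals a word of $W(e)$ with last face $g$ that is not in $L$.
\end{observation}
\begin{proof}
The first claim follows from $F_w(p,t)=d(p,t)\leq F_{w'}(p,t)$. For the second, let $w'$ be the word of the shortest path, extended slightly into $g$ if the path arrives at $\partial g$ from outside. Then $t\in B_{w'}$ and $F_{w'}(p,t)=d(p,t)\leq F_w(p,t)$. If $w'\in L$, it must therefore have the same placement as $w$. In that case the two paths leave $p$ in the same direction and have the same length, so they coincide.
\end{proof}

For fixed $t$, condition 1 consists of $O(\lambda)$ inequalities that are affine in $p$. Each difference $F_w^2-F_{w'}^2$ is affine in $p$ as well. So the good pairs form a sandwich of $O(|L|+\lambda)$ partial functions of $t$. By (C), we can compute it in $\Ot(|L|+\lambda)$ time for a segment target, and in $O((|L|+\lambda)^{2+\epsilon})$ time for the target $g$.

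\begin{lemma}\label{lem:explore}
The set $W(e)$ can be computed in $\Ot(N^2\cdot|W(e)|)$ time.
\end{lemma}
\begin{proof}
We grow a set of known words, starting with the empty word, in the manner of Clarkson's output-sensitive algorithms~\cite{Cl}. For a known word $w$ with last face $g$, we look for a pair $(p,q)$ that is good with respect to the known words and has $q$ on a portal $c$ for which $wc$ is not known.

If there is such a pair, we choose a generic one, compute its shortest path by (A), and trace it through $\calT$. We add the word of this path, extended across $c$, together with all its prefixes. By Observation~\ref{obs:good}, at least one word is new. If there is no such pair, there will be none later, and we are finished with $w$.

At the end all words are known. Indeed, if $wc$ were a shortest missing word, then Observation~\ref{obs:good} would provide a good pair for $w$ on $c$. There are $O(|W(e)|)$ steps. Each takes $\Ot(N^2)$ time, because $O(N^2)$ words of $W(e)$ end in any face.
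\end{proof}

\subsection{Algorithm}

Once $W(e)$ is known, the good pairs for $w$ are, up to a nowhere dense set, the pairs joined by regular paths with word $w$. The target $g$ thus gives the ray of $w$. The target $c$ gives the extreme crossing points for $wc$, and hence $I_{wc}$. The sides of $\tau^-$ tell whether $w\in W(\sigma,\tau)$. In each case we combine the answers over all sources. The algorithm has three procedures.

\paragraph{The first procedure: Computing $\boldsymbol{\calT_1}$.}
Compute $W_f$ for all faces $f$. By \eqref{eq:total}, \eqref{eq:sources}, and Lemma~\ref{lem:explore}, this takes $\Ot(N^4\lambda^2)$ time. From these sets we read off the branch words. For each of the $\Ot(\sqrt N)$ sampled leaves, the lists needed to compute its ray have total size $O(N^2)$ over all sources. So the rays take $O(N^{4.5+\epsilon})$ time.

\paragraph{The second procedure: Computing $\boldsymbol{\calT_\sigma}$.}
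For each $\sigma\in\calT_1$, the sum in \eqref{eq:sources} is $O(N^{3/2}\lambda)$. We compute $W_\sigma$ and all segments $I_w$ in $\Ot(N^{7/2}\lambda)$ time. For any fixed last face, the lists have total size $O(N^{3/2})$ over all sources, so the sampled rays take $O(N^{3.5+\epsilon})$ time. Over the $\Ot(\sqrt N\lambda)$ cells $\sigma$, the total time is $O(n^{5+\epsilon})$.

\paragraph{The third procedure: Computing $\boldsymbol{W(\sigma,\tau)}$.}
For each $\sigma\times\tau\in\Psi$ and each source of $\sigma$, test every word that ends in the face of $\tau$ against the sides of $\tau^-$. These are $O(N^{3/2})$ tests of cost $\Ot(N^{3/2})$ each. Over all of $\Psi$, the total time is $O(n^{5+\epsilon})$.

\medskip
If a sample fails and a size bound is violated, we start over. We conclude as follows.

\begin{theorem}\label{thm:algo}
The decomposition $\Psi$ and its functions can be computed in $O(n^{5+\epsilon})$ expected time.
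\end{theorem}

\section{Geodesic diameter}
\label{sec:diam}

For each $\sigma\times\tau\in\Psi$, evaluate $d$ at one pair. If the value is less than $0.9R$, then $d<R$ on the whole product, and we discard it. Fix a remaining product, and let $m=|W(\sigma,\tau)|=\Ot(n)$.

In the unfolding of each $w\in W(\sigma,\tau)$, the first and last faces are at distance at least $0.86R$. In particular, $\sigma$ is disjoint from $I_w$. The two formulas for $G_w$ then agree when $s\in\partial H$, so $G_w$ is continuous.

\subsection{The decision problem}

Given $D$, we wish to decide whether $d>D$ somewhere on $\sigma\times\tau$. Let $D_w=D+\eta_w$, where the $\eta_w$ are independent positive infinitesimals. By Sard's theorem, the level sets $\{G_w=D_w\}$ are in general position. For a subset $V$ of the words, define
\[
U(V)=\{x\in\sigma\times\tau\mid G_w(x)\geq D_w\text{ for all }w\in V\}.
\]
The answer is yes if and only if $U(W(\sigma,\tau))$ is nonempty. A {\em junction} of $U(V)$ is a point of it that lies on four of the level sets. We bound the number of junctions by choosing among a few directions, as Agarwal and Sharir~\cite{AS} did for unions of Minkowski sums.

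\begin{lemma}\label{lem:junction}
The set $U(V)$ has $O(|V|^{3+\epsilon})$ junctions.
\end{lemma}
\begin{proof}
For a word $w$, all vectors $s-q$ with $s\in\sigma$ and $q\in I_w$ lie within angle $\pi/20$ of a fixed unit vector. This is because the faces have diameter at most $R/100$. Take five directions in the plane of $\sigma$, spaced at angles of $\pi/5$. For at least four of these directions $u$, the inner product $u\cdot(s-q)$ has the same nonzero sign for all such $s$ and $q$. Then $G_w$ is strictly monotone as $s$ moves parallel to $u$, and we say that $u$ {\em suits} $w$. Some direction suits all four words of any junction.

Fix $u$, take it as the vertical direction of $\mathbb{R}^4$, and keep only the words that it suits. The level set of each is the graph of a partial trivariate function of constant complexity. The set $U(V)$ lies above this graph if $G_w$ is increasing, and below it if $G_w$ is decreasing. Hence every junction whose four words are suited by $u$ is a vertex of a sandwich. The lemma follows from (C).
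\end{proof}

\begin{lemma}\label{lem:decide}
The decision problem can be solved in $O(m^{3+\epsilon})$ expected time. If the answer is yes, we also obtain a point of $U(W(\sigma,\tau))$.
\end{lemma}
\begin{proof}
Write $U=U(W(\sigma,\tau))$. Following Agarwal, Aronov, and Sharir~\cite{AAS}, we treat each pair of words $w,w'$ separately. The intersection $X$ of their level sets is a surface of constant complexity. We split it into $O(1)$ patches, each of which projects injectively to a plane.

We compute $U\cap X$ by divide and conquer on the other words, taken in random order. For a group $V$ of $j$ words, the region $U(V)\cap X$ has complexity $O(j)$ plus the number of junctions of $U(V\cup\{w,w'\})$ on $X$. We merge two regions by a plane sweep. Every crossing of their boundaries is a vertex of the merged region, so a merge takes near-linear time in the sizes of its input and output.

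If the pair and the group are both random, then the pair is a random pair in a random set of $j+2$ words. By Lemma~\ref{lem:junction}, the expected number of junctions on $X$ is $O(j^{3+\epsilon}/j^2)$. There are $O(m^2)$ pairs, and $O(m/j)$ groups of size $j$ for each pair. The expected total time is therefore $O(m^{3+\epsilon})$.

It remains to consider the case in which no point of $U$ lies on two level sets. Then every connected component of a level set is either contained in $U$ or disjoint from it. We test one point of each component and one further point of $\sigma\times\tau$, in $O(m^2)$ time.
\end{proof}

\subsection{The optimization problem}

\begin{lemma}\label{lem:opt}
The maximum of $d$ on $\sigma\times\tau$ can be computed in $\Ot(m^5)$ expected time.
\end{lemma}
\begin{proof}
Let the maximum $D^*$ be attained at $x^*$. Let $\Phi$ be the face of the four-dimensional polytope $\sigma\times\tau$ that has $x^*$ in its relative interior. Let $V$ be the set of words whose planar distance $F_w$ equals $D^*$ at $x^*$. At a generic point near $x^*$, we have $d=F_w$ for some word $w$, and $w\in V$ by continuity. Hence $\min_{w\in V}F_w\leq d\leq D^*$ near $x^*$, so $x^*$ is a local maximum of $\min_{w\in V}F_w^2$ on $\Phi$.

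It follows that the origin is a convex combination of the gradients along $\Phi$ of these quadratic polynomials. By Carath\'eodory's theorem, five of them suffice.

Now fix $\Phi$ and at most five words. Consider the points at which their squared planar distances have a common value and the origin is a convex combination of their gradients. The common value has derivative zero along every smooth curve of such points. As the set is semi-algebraic, only $O(1)$ values occur, and they can be computed in constant time. This gives $O(m^5)$ candidates, one of which is $D^*$. We sort them and perform a binary search using Lemma~\ref{lem:decide}.
\end{proof}

We now apply the standard randomized reduction from optimization to decision~\cite{Chan99}. Process the remaining products in random order, maintaining the largest value $D$ found so far, which is initially $0$. For each product, run Lemma~\ref{lem:decide} with $D$, and run Lemma~\ref{lem:opt} only if the answer is yes. The expected number of yes answers is $O(\log n)$. The expected total time is thus
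\[
O(n^{2+\epsilon})\cdot O(m^{3+\epsilon})+\Ot(m^5)=O(n^{5+\epsilon}),
\]
after rescaling $\epsilon$. To find a diametral pair, run Lemma~\ref{lem:decide} on the best product with a value infinitesimally smaller than the diameter, and take the limit of the point that it returns. Together with Theorem~\ref{thm:algo}, this proves our main result.

\begin{theorem}\label{thm:diam}
Let $\calP$ be the surface of a convex polyhedron with $n$ vertices in general position. For any constant $\epsilon>0$, the geodesic diameter of $\calP$ and a diametral pair can be computed exactly in $O(n^{5+\epsilon})$ expected time.
\end{theorem}

\end{document}
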